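\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Short Proofs of O'Connor's Embedding Theorems for Free Heyting Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of O'Connor's theorem that the free Heyting algebra on countably many generators lattice-embeds into the free Heyting algebra on two generators. The resulting translation of intuitionistic propositional logic into its two-variable fragment is explicit and commutes with $\wedge$, $\vee$, and $\rightarrow$. The same construction gives his theorem that every finitely generated free Heyting algebra is an interval in the one on $n$ generators, for any $n\geq 2$. The proofs rest only on Kripke completeness and make no use of universal models.
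\end{abstract}

\section{Introduction}
In classical propositional logic there are only sixteen inequivalent formulas in two variables. In intuitionistic propositional logic, two variables are enough to reproduce the whole logic. This is best stated in terms of free Heyting algebras, so we begin by recalling them.

Let $V_n=\{x_1,\ldots,x_n\}$, and let $F_n$ be the set of formulas built from $V_n$, $\bot$, and $\top$ with $\wedge$, $\vee$, and $\rightarrow$. Write $\vdash$ for intuitionistic consequence. Identifying equivalent formulas of $F_n$ gives the free Heyting algebra $H_n$, whose order is $\vdash$. Starting from $V_\omega=\{x_1,x_2,\ldots\}$ instead gives $F_\omega$ and $H_\omega$. For $\phi\leq\psi$ in $H_n$, the interval of elements between $\phi$ and $\psi$ is written $[\phi,\psi]$.

The algebra $H_1$ is the Rieger--Nishimura lattice (see~\cite{nishimura}). For $n\geq2$, the usual tool for studying $H_n$ is the universal Kripke model of~\cite{bellissima}. With it, O'Connor~\cite{oconnor} proved two theorems. One is that $H_\omega$ lattice-embeds into $H_2$. The other is that for $m\geq1$ and $n\geq2$ some interval of $H_n$ is isomorphic to $H_m$, by an isomorphism which extends to a surjective lattice-homomorphism from $H_n$ to $H_m$.

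We will prove both theorems in full from one construction. Take two variables $p$ and $q$, and let
\[
\chi_0=\bot,\qquad \chi_1=p,\qquad \chi_{i+2}=\chi_{i+1}\vee(\chi_{i+1}\rightarrow\chi_i),
\]
\[
\theta_i=\chi_{i+1}\rightarrow(\chi_i\vee q),\qquad \delta=p\vee\theta_0 .
\]
The embedding of $H_\omega$ into $H_2$ replaces $\bot$ by $\delta$ and each $x_i$ by $\theta_i\vee\delta$, and does nothing else.

In the terminology of~\cite{oconnor}, a map $f$ on formulas is a \emph{consequence-respecting} translation if $\Gamma\vdash\rho$ is equivalent to $f(\Gamma)\vdash f(\rho)$ for all nonempty $\Gamma$ and all $\rho$. It is \emph{tautology-respecting} if the same holds for empty $\Gamma$, and \emph{$(\wedge,\vee)$-preserving} if it commutes with $\wedge$ and $\vee$. The replacement above has all three properties as it stands, and it also commutes with $\rightarrow$.

The proofs in~\cite{oconnor} need the universal model, its completeness, and the formulas which define its nodes. They go on to locate a copy of one universal model inside another, level by level, and they use a separate construction for $H_\omega$. None of this will be needed. We place a finite model on top of an arbitrary countermodel and observe that each $\theta_i$ has exactly one counterexample. For the theorem on intervals, we obtain the upper endpoint as the conjunction of finitely many equivalences which make the embedding surjective.

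Several ingredients come from earlier work. The ideas of reading $x_i$ as ``not below the $i$th marked node'' and of sending $\bot$ to the bottom of an interval are taken from~\cite{oconnor}, and the formulas $\gamma^*$ of Section~\ref{interval} are adapted from the inverse map defined there. The $\chi_i$ are Rieger--Nishimura formulas, and disjoining a fixed formula to every atom is the familiar Friedman--Dragalin translation.

Attaching a fixed model to a countermodel is the method behind Rybakov's reduction of intuitionistic logic to its two-variable fragment (\cite{rybakov}; see~\cite{rybakovshkatov} for a modal version). That reduction draws its formulas from a hierarchy of ever larger levels, at a level depending on the input. It runs in polynomial time, which our translation does not. Embeddings of implicative lattices were studied earlier by Mardaev~\cite{mardaev}. As we recall it, that paper embeds the free implicative lattice of countable rank into the one of rank two, which would also imply Theorem~\ref{omega}; we have not been able to consult its text. Finally, models like our $M_i$ appear in algebraic form, for a different purpose, in Pitts's proof~\cite{pitts} of a theorem of Xu and Ye. What we offer as new is the short argument, not the statements.

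\section{Notation, Terminology, and the Model $K^+$}\label{construction}
A Kripke model is a partially ordered set of nodes with an upward closed set of nodes assigned to each variable. Forcing is defined as usual. It persists upward, and what a node forces depends only on the submodel of nodes greater than or equal to it. We will use Kripke's soundness and completeness theorem~\cite{kripke}: for $\rho,\sigma\in F_m$, we have $\rho\vdash\sigma$ iff, in every Kripke model over $V_m$, every node which forces $\rho$ forces $\sigma$.

Fix $n\geq2$. To keep the two sides of an embedding apart, we call the first two variables of the target algebra $H_n$ by the names $p$ and $q$. Its other variables, if any, are forced nowhere in the models below. The formulas $\chi_i$, $\theta_i$, and $\delta$ are those of the introduction.

For $\phi\in F_n$, define $f_\phi\colon F_\omega\to F_n$ by
\[
f_\phi(\bot)=\phi,\qquad f_\phi(\top)=\top,\qquad f_\phi(x_i)=\theta_i\vee\phi,
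\]
and by letting $f_\phi$ commute with $\wedge$, $\vee$, and $\rightarrow$. The interval $[\phi,\top]$ is closed under these three operations (for $\rightarrow$, because $\tau\leq\sigma\rightarrow\tau$), so it is a Heyting algebra with least element $\phi$. Since $H_\omega$ is free, $f_\phi$ induces a Heyting algebra homomorphism $H_\omega\to[\phi,\top]$, which we also call $f_\phi$.

The Rieger--Nishimura ladder is the Kripke model with nodes $\lambda_0,\lambda_1,\ldots$ in which $\lambda_j<\lambda_i$ iff $j\geq i+2$, and in which only $\lambda_0$ forces $p$.

\begin{fact}\label{ladder}
$\lambda_j\Vdash\chi_i$ iff $j<i$.
\end{fact}
\begin{proof}
This is clear for $i=0,1$. If it holds for $i$ and $i+1$, then $\lambda_i$ is the only node forcing $\chi_{i+1}$ but not $\chi_i$. So $\lambda_j$ forces $\chi_{i+1}\rightarrow\chi_i$ iff $\lambda_j\not\leq\lambda_i$, that is, iff $j<i$ or $j=i+1$. Hence $\lambda_j\Vdash\chi_{i+2}$ iff $j<i+2$.
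\end{proof}

Let $M_i$ be a copy of the finite submodel $\{\lambda\mid\lambda\geq\lambda_i\}$, and call its root $\beta_i$. Let $q$ be forced at every node of $M_i$ except $\beta_i$.

Now fix $m\geq1$, and let $M$ be the disjoint union of $M_0,\ldots,M_{m+1}$. Put $y_i=x_i$ for $1\leq i\leq m$, and $y_0=y_{m+1}=\bot$. Given a Kripke model $K$ over $V_m$, with forcing relation $\Vdash_K$, form $K^+$ from the disjoint union of $K$ and $M$ as follows:
\begin{quote}
Place $\alpha\in K$ below all the nodes of $M_i$ whenever $\alpha\nVdash_K y_i$. Keep the valuation on $M$, and let the nodes of $K$ force no variables.
\end{quote}
This is a Kripke model, since each set $\{\alpha\in K\mid\alpha\nVdash_K y_i\}$ is downward closed in $K$. From now on $\Vdash$ denotes forcing in $K^+$. Note that every node of $K$ is below $\beta_0$ and $\beta_{m+1}$. Note also that $M$ is upward closed in $K^+$, so its nodes force the same formulas as before.

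\begin{lemma}\label{markers}
For $0\leq i\leq m$, a node $\alpha\in K^+$ forces $\theta_i$ iff $\alpha\not\leq\beta_i$. The nodes which force $\delta$ are exactly those of $M$.
\end{lemma}
\begin{proof}
For the first claim it suffices to show that $\beta_i$ is the unique node which forces $\chi_{i+1}$ but neither $\chi_i$ nor $q$. The nodes not forcing $q$ are the $\beta_j$ and the nodes of $K$. By Fact~\ref{ladder}, $\beta_j$ forces $\chi_{i+1}$ but not $\chi_i$ iff $j=i$. By the same fact $\beta_{m+1}$ does not force $\chi_{i+1}$, so no node of $K$ does.

In particular, $\theta_0$ fails exactly on $K\cup\{\beta_0\}$. Of these nodes, $\beta_0$ alone forces $p$, which gives the second claim.
\end{proof}

\begin{proposition}\label{transfer}
Suppose that the nodes of $K^+$ which force $\phi$ are exactly those of $M$. Then for all $\alpha\in K$ and $\rho\in F_m$,
\[ \alpha\Vdash f_\phi(\rho)\quad\text{iff}\quad\alpha\Vdash_K\rho. \]
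\end{proposition}
\begin{proof}
We use induction on $\rho$. No node of $K$ forces $\phi$. This settles the case of $\bot$, and together with Lemma~\ref{markers} it shows that $\alpha\Vdash f_\phi(x_i)$ iff $\alpha\not\leq\beta_i$ iff $\alpha\Vdash_K x_i$. The cases of $\top$, $\wedge$, and $\vee$ are immediate.

Let $\rho$ be $\sigma\rightarrow\tau$. Since $\phi\vdash f_\phi(\tau)$, every node of $M$ forces $f_\phi(\tau)$. So any node which forces $f_\phi(\sigma)$ but not $f_\phi(\tau)$ lies in $K$. By induction, these nodes are exactly the $\alpha'\in K$ with $\alpha'\Vdash_K\sigma$ and $\alpha'\nVdash_K\tau$. Each side of the equivalence says that there is no such $\alpha'\geq\alpha$.
\end{proof}

\section{A Lattice-Embedding of $H_\omega$ into $H_n$ for $n\geq2$}

\begin{theorem}\label{omega}
For $n\geq2$, the map $f_\delta$ is a lattice-embedding of $H_\omega$ into $H_n$. It also preserves $\rightarrow$ and $\top$.
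\end{theorem}
\begin{proof}
We know that $f_\delta$ is a homomorphism into $[\delta,\top]$, so it remains to show that it reflects the order. Suppose $\rho\nvdash\sigma$, and choose $m\geq 1$ with $\rho,\sigma\in F_m$. There are a Kripke model $K$ over $V_m$ and a node $\alpha$ with $\alpha\Vdash_K\rho$ and $\alpha\nVdash_K\sigma$. By Lemma~\ref{markers} and Proposition~\ref{transfer}, in $K^+$ the node $\alpha$ forces $f_\delta(\rho)$ but not $f_\delta(\sigma)$. Thus $f_\delta(\rho)\nvdash f_\delta(\sigma)$.
\end{proof}

\begin{corollary}
The map $f_\delta\colon F_\omega\to F_2$ is a consequence-respecting, tautology-respecting, and $(\wedge,\vee)$-preserving translation.
\end{corollary}
\begin{proof}
It commutes with $\wedge$ and $\vee$ by definition. We have $\Gamma\vdash\rho$ iff $\bigwedge\Gamma_0\vdash\rho$ for some finite $\Gamma_0\subseteq\Gamma$, where $\bigwedge\emptyset=\top$. By the theorem, this holds iff $\bigwedge f_\delta(\Gamma_0)\vdash f_\delta(\rho)$ for some such $\Gamma_0$, that is, iff $f_\delta(\Gamma)\vdash f_\delta(\rho)$.
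\end{proof}

Note that on each fixed $F_m$ this translation takes linear time, although the length of $\theta_i$ grows exponentially with $i$.

Note also that no lattice-embedding of $H_\omega$ into $H_n$ can preserve $\bot$. Every consistent formula is classically satisfiable, so a family of nonzero elements of $H_n$ with pairwise meets $\bot$ has at most $2^n$ members. In $H_\omega$ there are such families of every finite size.

\section{An Interval of $H_n$ Isomorphic to $H_m$ for $m\geq1$, $n\geq2$}\label{interval}

\begin{theorem}
For $m\geq1$ and $n\geq2$, there are $\phi\leq\psi$ in $H_n$ and a surjective lattice-homomorphism $H_n\to H_m$ whose restriction to $[\phi,\psi]$ is an isomorphism onto $H_m$.
\end{theorem}
\begin{proof}
Let $M$ be the finite model of Section~\ref{construction}. The lower endpoint comes from the standard fact that finite algebras are finitely presented (see, for example, \cite[Section~2.4]{pitts}). We include the argument.

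\begin{lemma}\label{diagram}
There is a $\phi\in F_n$ which holds throughout $M$ and implies every formula of $F_n$ that holds throughout $M$, and for which $\{\phi\rightarrow\sigma\mid\sigma\in H_n\}$ is a finite subset of $H_n$.
\end{lemma}
\begin{proof}
Choose one formula of $F_n$ for each definable subset of $M$, and let $R$ be the finite set of chosen formulas. For $\sigma\in F_n$, let $\overline\sigma$ be the member of $R$ forced at the same nodes of $M$ as $\sigma$. Let $\phi$ be the conjunction of the formulas $\sigma\leftrightarrow\overline\sigma$, where $\sigma$ is a variable, a constant, or of the form $\rho\circ\rho'$ with $\rho,\rho'\in R$ and $\circ\in\{\wedge,\vee,\rightarrow\}$. Then $\phi$ holds throughout $M$.

By induction, $\phi\vdash\sigma\leftrightarrow\overline\sigma$ for every $\sigma\in F_n$: assuming $\phi$, the formula $\sigma\circ\tau$ is equivalent to $\overline\sigma\circ\overline\tau$, and hence to $\overline{\overline\sigma\circ\overline\tau}=\overline{\sigma\circ\tau}$. So $\phi\rightarrow\sigma$ is equivalent to $\phi\rightarrow\overline\sigma$, which leaves finitely many possibilities. If $\sigma$ holds throughout $M$, then $\overline\sigma=\overline\top$, and so $\phi\vdash\sigma$.
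\end{proof}

Fix this $\phi$. Lemma~\ref{markers} shows that $\phi\vdash\delta$, and hence that in every $K^+$ the nodes forcing $\phi$ are exactly those of $M$. Thus Proposition~\ref{transfer} applies to $\phi$. Let $G$ be the finite subset of $H_n$ consisting of the $n$ variables and the elements $\phi\rightarrow\sigma$ for $\sigma\in H_n$.

\begin{lemma}\label{generators}
The elements $\gamma\vee\phi$, for $\gamma\in G$, generate the Heyting algebra $[\phi,\top]$.
\end{lemma}
\begin{proof}
We show by induction on $\sigma\in F_n$ that $\sigma\vee\phi$ is in the subalgebra they generate. This is clear for variables and constants, and the steps for $\wedge$ and $\vee$ follow from distributivity. For $\rightarrow$, we use the identity
\[
\sigma\rightarrow\tau=\bigl((\sigma\vee\phi)\rightarrow(\tau\vee\phi)\bigr)\wedge\gamma,
\qquad\text{where }\gamma=\phi\rightarrow(\sigma\rightarrow\tau)\in G.
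\]
The left side clearly implies the right. Conversely, the right side and $\sigma$ give $\tau\vee\phi$, and in the case $\phi$ we get $\tau$ from $\gamma$ and $\sigma$. Since the first conjunct is above $\phi$, it follows that
\[
(\sigma\rightarrow\tau)\vee\phi=\bigl((\sigma\vee\phi)\rightarrow(\tau\vee\phi)\bigr)\wedge(\gamma\vee\phi),
\]
which completes the induction.
\end{proof}

For each $\gamma\in G$ there is a $\gamma^*\in F_m$ such that, for every $K$ and every $\alpha\in K$,
\begin{equation}\label{star}
\alpha\Vdash\gamma\quad\text{iff}\quad\alpha\Vdash_K\gamma^*.
\end{equation}
If $\gamma$ is a variable, take $\gamma^*=\bot$. Otherwise write $\gamma=\phi\rightarrow\sigma$. Then $\alpha\Vdash\gamma$ iff every node of $M$ above $\alpha$ forces $\sigma$, iff every $\beta_i$ above $\alpha$ forces $\sigma$. So we may take
\[ \gamma^*=\bigwedge\{y_i\mid 0\leq i\leq m+1,\ \beta_i\nVdash\sigma\}, \]
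which does not depend on $K$. Now let
\[
\psi=\bigwedge_{\gamma\in G}\bigl((\gamma\vee\phi)\leftrightarrow f_\phi(\gamma^*)\bigr).
\]
Both sides of each equivalence are above $\phi$, so $\phi\leq\psi$. In any $K^+$ the two sides hold throughout $M$, and they agree on $K$ by~(\ref{star}) and Proposition~\ref{transfer}. Hence $\psi$ holds throughout $K^+$.

The interval $[\phi,\psi]$ is a Heyting algebra with implication $(\sigma\rightarrow\tau)\wedge\psi$. The map $\sigma\mapsto\sigma\wedge\psi$ is a Heyting algebra homomorphism from $[\phi,\top]$ onto it, namely the quotient by the principal filter of $\psi$. We therefore have a Heyting algebra homomorphism
\[ g\colon H_m\to[\phi,\psi],\qquad g(\rho)=f_\phi(\rho)\wedge\psi. \]

The map $g$ is injective: If $\rho\nvdash\sigma$, take $K$ and $\alpha$ with $\alpha\Vdash_K\rho$ and $\alpha\nVdash_K\sigma$. Since $\alpha\Vdash\psi$, Proposition~\ref{transfer} shows that $\alpha$ forces $g(\rho)$ but not $g(\sigma)$.

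The map $g$ is surjective: By Lemma~\ref{generators}, the elements $(\gamma\vee\phi)\wedge\psi$ for $\gamma\in G$ generate $[\phi,\psi]$. By the definition of $\psi$, we have $(\gamma\vee\phi)\wedge\psi=g(\gamma^*)$.

Finally, by distributivity, $\sigma\mapsto(\sigma\vee\phi)\wedge\psi$ is a lattice-homomorphism from $H_n$ to $[\phi,\psi]$, and it fixes $[\phi,\psi]$ pointwise. Its composite with $g^{-1}$ is the required map.
\end{proof}

\section{Order-Embeddings}
Theorem~\ref{omega} also shortens the proof of the last result of~\cite{oconnor}, since it allows us to use a folklore construction with one variable for each element.

\begin{proposition}
Every countable partial order has an order-embedding into $H_2$.
\end{proposition}
\begin{proof}
It is enough to embed the partial order into $H_\omega$. List its elements without repetition as $a_1,a_2,\ldots$, and define recursively
\[
\rho_k=\bigvee\{\rho_i\mid i<k,\ a_i<a_k\}\vee\Bigl(x_k\wedge\bigwedge\{\rho_j\mid j<k,\ a_k<a_j\}\Bigr).
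\]
By induction on $\max(i,j)$, if $a_i<a_j$ then $\rho_i\vdash\rho_j$. Conversely, fix $i$ and take the classical valuation which makes $x_k$ true iff $a_i\leq a_k$. By induction on $k$, it makes $\rho_k$ true iff $a_i\leq a_k$. So if $a_i\not\leq a_j$, then $\rho_i\nvdash\rho_j$.
\end{proof}

\end{document}
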